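\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\E{{\mathbf{E}}}
\newcommand\F{{\mathbf{F}}}
\newcommand\eps{{\varepsilon}}
\newcommand\str{{\mathrm{str}}}
\newcommand\sml{{\mathrm{sml}}}
\newcommand\unf{{\mathrm{unf}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Naive corners in non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin asked whether every dense subset of $G \times G$, with $G$ a finite or compact group, contains a proportion of the corners $(x,y),(gx,y),(x,gy)$ that is bounded below in terms of the density alone. This was known for abelian groups and, by an unrelated argument, for highly quasirandom groups. We prove it for all groups with a bounded number of low-dimensional irreducible representations up to twisting by characters, with no restriction on the characters themselves. This contains both of these cases, as well as $p$-groups of any nilpotency class whose commutator forms have large rank. A Roth theorem for the progressions $(x,xg,xg^2)$ in the same groups follows. We do not settle the question for all groups; we show that a positive answer would solve Alon's problem on clique codes. The proof combines a mixing inequality for commutators with an equivariant spectral regularity lemma.
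\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact metrisable group with Haar probability measure $m$; the reader will lose little by taking $G$ to be finite. We write $\E$ for averages against Haar measure, also use $m$ for Haar measure on $G \times G$, and take all sets and functions to be Borel. For $A \subset G \times G$, the quantity
$$ \Lambda_G(A) := \E_{x,y,g \in G}\, 1_A(x,y) 1_A(gx,y) 1_A(x,gy) $$
is the proportion of the \emph{naive corners} $(x,y),(gx,y),(x,gy)$ that lie in $A$.

When $G$ is abelian, the corners theorem of Ajtai and Szemer\'edi \cite{as}, in its counting form, gives
\begin{equation}\label{goal}
\Lambda_G(A) \geq c(\delta) > 0 \quad \text{whenever } m(A) \geq \delta > 0.
\end{equation}
The usual proof notes that the product of the two coordinates takes the same value $z$ at $(gx,y)$ and at $(x,gy)$. Corners then become triangles in a graph with vertices $x,y,z$, and the triangle removal lemma of Ruzsa and Szemer\'edi \cite{rs} applies. See \cite{jllos} for the recent quasipolynomial bounds.

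This proof needs the identity $gxy=gyx$. In a general group it survives for the modified pattern $(x,y),(gx,y),(gx,gy)$ of Bergelson, McCutcheon and Zhang \cite{bmz}, as shown by Solymosi \cite{sol}, but not for naive corners.

At the opposite extreme, call $G$ \emph{$D$-quasirandom} \cite{gowers} if each non-trivial irreducible representation has dimension at least $D$. Austin \cite[Theorem B]{austin} proved \eqref{goal}, with $c(\delta)$ close to $\delta^3$, when $G$ is $D$-quasirandom and $D$ is large in terms of $\delta$. His proof is by mixing, and does not apply when $G$ has a non-trivial character. He then posed the following question, which also appears in Green's list \cite[Problem 18]{green}.

\begin{question}[Austin]\label{q}
Does \eqref{goal} hold for all $G$, with $c(\delta)$ independent of $G$?
\end{question}

\begin{remark}
Two further cases follow from existing results. Applying the corners theorem along the powers of a random element $g$ produces corners of side $g^k$ with $k$ bounded in terms of $\delta$; this gives \eqref{goal} for finite groups whose order has no small prime factor. Also, Costa's same-set hitting theorem \cite{costa} gives \eqref{goal} for the powers $H^n$ of a fixed finite group $H$, with a constant depending on $H$. The related two-point pattern $(x,xg^2)$ in amenable groups is studied by Bergelson and Rodr\'iguez-Mart\'in \cite{br}.
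\end{remark}

We are not able to answer Question \ref{q} for every group, but we can treat abelian and quasirandom behaviour together, however they are intertwined. Say that two irreducible representations $\sigma,\sigma'$ of $G$ are \emph{twist equivalent} if $\sigma' \cong \chi \otimes \sigma$ for some one-dimensional character $\chi$. Let $r_d(G)$ be the number of twist equivalence classes of dimension $d$. Thus $r_d(G)=0$ for all $d \geq 2$ if $G$ is abelian, and for $2 \leq d < D$ if $G$ is $D$-quasirandom.

\begin{theorem}[Naive corners theorem]\label{main}
Let $\delta>0$, and let $r = (r(d))_{d \geq 2}$ be any sequence of non-negative integers. There exist $D_0$ and $c>0$, depending only on $\delta$ and $r$, such that if
\begin{equation}\label{hyp}
r_d(G) \leq r(d) \quad \text{for all } 2 \leq d < D_0,
\end{equation}
then $\Lambda_G(A) \geq c$ for every $A \subset G \times G$ with $m(A) \geq \delta$.
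\end{theorem}

In particular, taking $r \equiv 0$, the bound \eqref{goal} holds for every group whose irreducible representations all have dimension one or at least $D_0(\delta)$. In this case our proof gives values of $D_0$ and $1/c$ that are towers of height $O(\delta^{-8})$, so we do not improve the constants known for abelian or quasirandom groups.

For a finite $p$-group the hypothesis can be checked in the largest quotient of class two. Write $[y,x] := y^{-1}x^{-1}yx$, and let $\Phi(G)$ be the Frattini subgroup. Each conjugation-invariant homomorphism $\xi\colon [G,G] \to \F_p$ gives an alternating bilinear form $\xi([y,x])$ on the vector space $G/\Phi(G)$. We call these the \emph{commutator forms} of $G$.

\begin{corollary}\label{pgroup}
For each $\delta>0$ there exist $R$ and $c>0$ with the following property. Let $G$ be a finite $p$-group, for any prime $p$ and of any nilpotency class, all of whose non-zero commutator forms have rank greater than $R$. Then $\Lambda_G(A) \geq c$ whenever $m(A) \geq \delta$.
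\end{corollary}

Few relations are needed to force this condition. There are at most $p^{Rn}$ alternating forms of rank at most $R$ on $\F_p^n$. So $(R+1)n$ random linear relations between the $\binom n2$ commutators of $n$ generators exclude all the non-zero ones, with probability at least $1-p^{-n}$.

We also obtain a Roth theorem. For quasirandom finite groups it is contained in the mixing theorem of Bhangale, Harsha and Roy \cite{bhr}.

\begin{corollary}\label{roth}
Let $\delta, r, D_0, c$ be as in Theorem \ref{main}, and let $G$ obey \eqref{hyp}. Then every $B \subset G$ with $m(B) \geq \delta$ satisfies
$$ \E_{x,g \in G}\, 1_B(x) 1_B(xg) 1_B(xg^2) \geq c. $$
\end{corollary}

What we actually prove is that nearly every point of $A$ is the base of many corners.

\begin{theorem}[Pointwise version]\label{point}
Let $0<\eps<1$, and let $r$ be as above. There exist $D_0$ and $c>0$, depending only on $\eps$ and $r$, such that the following holds. If $G$ obeys \eqref{hyp} and $A_1,A_2 \subset G \times G$, then
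\begin{equation}\label{kdef}
K(x,y) := \E_{g \in G}\, 1_{A_1}(gx,y) 1_{A_2}(x,gy)
\end{equation}
is at least $c$ for all $(x,y) \in A_1 \cap A_2$ outside a set of measure at most $\eps$.
\end{theorem}

Theorem \ref{main} follows on taking $A_1=A_2=A$ and $\eps=\delta/2$.

We prove Theorem \ref{point} in Sections \ref{comm-sec}--\ref{cell-sec}. Since $gyx = gxy[y,x]$, a naive corner is a triangle with one edge shifted by a commutator. The shift cannot be ignored, and it depends on the other two vertices. However, we show that in mean square estimates it may be replaced by an \emph{independent} random element of the commutator subgroup. A regularity lemma that is equivariant under this subgroup then lets us count the shifted triangles. The two corollaries are deduced in Section \ref{last-sec}.

\begin{remark}
The groups left over are those with very many low-dimensional non-abelian representations, and they present a difficulty of a different kind. A \emph{clique code} is a family of graphs on $\{1,\dots,n\}$ in which no two distinct members have as symmetric difference the edge set of a clique. Alon \cite{alon} asked whether the density of such a family must tend to zero as $n \to \infty$; I know of no published solution. We show in Proposition \ref{clique} that a positive answer to Question \ref{q}, even for groups of class two and exponent four, would imply this.
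\end{remark}

\section{A general bound for commutators}\label{comm-sec}

Our starting point is a consequence of the Schur orthogonality relations. It is close to the computation of $\E_g\, \sigma(g) \otimes \sigma(g^{-1})$ on which the proof of \cite[Theorem B]{austin} rests.

\begin{lemma}\label{swap}
Let $\pi$ be a continuous unitary representation of $G$ on a separable Hilbert space $H$, all of whose irreducible constituents have dimension at least $D$. Then for all square-integrable $a,b\colon G \to H$,
$$ |\E_{x,y \in G} \langle a(y), \pi([y,x]) b(x) \rangle| \leq D^{-1} (\E_y \|a(y)\|^2)^{1/2} (\E_x \|b(x)\|^2)^{1/2}. $$
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem and the Cauchy--Schwarz inequality, we may assume that $\pi$ is irreducible, of dimension $d \geq D$. Put $a'(y) := \pi(y)a(y)$ and $b'(x) := \pi(x)b(x)$. The inner product equals $\langle \pi(x)a'(y), \pi(y)b'(x) \rangle$. In an orthonormal basis its average is $\sum_{i,j,k} \alpha_{ijk} \overline{\beta_{ijk}}$, where
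$$ \alpha_{ijk} := \E_y\, a'_j(y) \overline{\pi_{ik}(y)}, \qquad \beta_{ijk} := \E_x\, b'_k(x) \overline{\pi_{ij}(x)}. $$
The functions $\sqrt d\, \pi_{ik}$ are orthonormal. Bessel's inequality therefore gives
$$ \sum_{i,j,k} |\alpha_{ijk}|^2 \leq d^{-1} \E_y \|a(y)\|^2, \qquad \sum_{i,j,k} |\beta_{ijk}|^2 \leq d^{-1} \E_x \|b(x)\|^2, $$
and Cauchy--Schwarz finishes the proof.
\end{proof}

From now on, $N$ denotes the closure of $[G,G]$, with its own Haar probability measure $m_N$. For $D \geq 2$, let $U_D$ be the closed set of all $n \in N$ such that
$$ \|\sigma(n) - I\|_{\operatorname{op}} \leq 1/D $$
for every irreducible representation $\sigma$ of $G$ of dimension less than $D$. The next lemma is the only place where \eqref{hyp} is used.

\begin{lemma}\label{bohr}
If $r_d(G) \leq r(d)$ for $2 \leq d < D$, then $m_N(U_D) \geq \beta(D,r)$ for some $\beta(D,r) > 0$ depending only on $D$ and $r$.
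\end{lemma}

\begin{proof}
Characters are trivial on $N$. So it suffices to impose the condition for one representative $\sigma_1,\dots,\sigma_s$ of each twist class of dimension $2 \leq d<D$, where $s \leq \sum_{d<D} r(d)$. Cover the product of the corresponding unitary groups by $L$ sets, each of diameter at most $1/D$ in every coordinate, with $L$ bounded in terms of $D$ and $r$. One of these sets has a preimage $E \subset N$ with $m_N(E) \geq 1/L$. If $n_0 \in E$, then $n_0^{-1}E \subset U_D$.
\end{proof}

Let $L^2(G)$ be the space of real square-integrable functions, on which $G$ acts by $R_g\phi(z) := \phi(zg)$.

\begin{proposition}[Decoupling the commutator]\label{decouple}
Let $a,b\colon G \to L^2(G)$ take values in the unit ball, and suppose that $m_N(U_D) \geq \beta > 0$. Then
$$ \E_{x,y \in G} \langle a(y), R_{[y,x]} b(x) \rangle^2 \leq \frac1\beta\, \E_{x,y \in G} \E_{n \in N} \langle a(y), R_n b(x) \rangle^2 + \frac3D. $$
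\end{proposition}

\begin{proof}
Let $\pi$ be the complexification of $R \otimes R$, and put
$$ \tilde a(y) := a(y) \otimes a(y), \qquad \tilde b(x) := b(x) \otimes b(x), \qquad b^*(x) := \E_{n \in U_D} \pi(n) \tilde b(x). $$
The left-hand side is $\E_{x,y} \langle \tilde a(y), \pi([y,x]) \tilde b(x) \rangle$. Since $[y,x] \in N$ and squares are non-negative, we have for each $x,y$ that
$$ \langle \tilde a(y), \pi([y,x]) b^*(x) \rangle = \E_{n \in U_D} \langle a(y), R_{[y,x]n} b(x) \rangle^2 \leq \frac1\beta\, \E_{n \in N} \langle a(y), R_n b(x) \rangle^2. $$

It remains to bound the contribution of $\tilde b(x) - b^*(x)$. Split the space of $\pi$ as $H_{<} \oplus H_{\geq}$, according to whether the irreducible constituents have dimension less than $D$ or not. By the definition of $U_D$, the component of $\tilde b(x)-b^*(x)$ in $H_<$ has norm at most $1/D$, so it contributes at most $1/D$. The component in $H_\geq$ has norm at most $2$, so it contributes at most $2/D$ by Lemma \ref{swap}.
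\end{proof}

\section{An equivariant regularity lemma}\label{reg-sec}

We use the spectral approach to regularity of Frieze and Kannan \cite{fk} and Szegedy \cite{szegedy}; the fact that spectral decompositions respect symmetries is exploited in \cite{szegedy}. Fix $0<\eta<1$, and for $0<\theta \leq 1$ set
$$ M(\theta) := (3\eta^{-1}\theta^{-3/2})^{1/\theta}. $$

\begin{lemma}\label{reg}
Let $v_x\colon G \to [0,1]$, $x \in G$, be a jointly Borel family of functions. Let $L \geq \eta^{-4}$ be an integer, and let $1 \geq \theta_0 > \dots > \theta_L > 0$. Then there are an index $0 \leq i<L$, a partition $\mathcal Q$ of $G$ into at most $M(\theta_i)$ cells, and orthogonal decompositions
$$ v_x = v_x^\str + v_x^\sml + v_x^\unf $$
depending measurably on $x$, with the following properties.
\begin{itemize}
\item[(i)] For all $x \in G$, $Q \in \mathcal Q$ and $n \in N$, the essential range of $v_x^\str$ on $Qn$ has diameter at most $\eta$.
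\item[(ii)] $\E_x \|v_x^\sml\|^2 \leq \eta^4$.
\item[(iii)] $\E_{x \in G} \E_{n \in N} \langle \phi, R_n v_x^\unf \rangle^2 \leq \theta_{i+1} \|\phi\|^2$ for all $\phi \in L^2(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the operator
$$ T\phi := \E_{x \in G} \E_{n \in N} \langle \phi, R_n v_x \rangle R_n v_x $$
on $L^2(G)$. It is positive semidefinite, has trace at most $1$, and commutes with $R_n$ for each $n \in N$. By the pigeonhole principle there is an $i<L$ for which the eigenvalues in $(\theta_{i+1},\theta_i]$, counted with multiplicity, sum to at most $\eta^4$.

Let $\Pi^\str, \Pi^\sml, \Pi^\unf$ be the spectral projections of $T$ to $(\theta_i,\infty)$, $(\theta_{i+1},\theta_i]$ and $[0,\theta_{i+1}]$, and use them to decompose $v_x$. These projections also commute with the $R_n$. Hence
$$ \E_x \|v_x^\sml\|^2 = \operatorname{trace}(\Pi^\sml T) \leq \eta^4, $$
which is (ii). Likewise the left-hand side of (iii) is $\langle T\Pi^\unf \phi, \Pi^\unf \phi \rangle$, which is at most $\theta_{i+1}\|\phi\|^2$.

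For (i), write $\theta := \theta_i$. The range $W$ of $\Pi^\str$ has an orthonormal basis of eigenfunctions $\psi_1,\dots,\psi_k$, with $k \leq 1/\theta$. As $|T\psi_j| \leq 1$ pointwise, we may take $|\psi_j| \leq 1/\theta$ everywhere. Divide $[-1/\theta,1/\theta]$ into at most $3\eta^{-1}\theta^{-3/2}$ intervals of length at most $\eta\theta^{1/2}$. Let $\mathcal Q$ be the partition of $G$ that records which interval contains each $\psi_j(z)$; it has at most $M(\theta)$ cells. By Cauchy--Schwarz, any $w \in W$ of norm at most $1$ varies by at most $k^{1/2}\eta\theta^{1/2} \leq \eta$ on each cell. Applying this to $w = R_n v_x^\str$, which again lies in $W$, gives (i).
\end{proof}

\section{Corners in a random cell}\label{cell-sec}

We now prove Theorem \ref{point}. Define
$$ u_y(z) := 1_{A_1}(zy^{-1},y), \qquad v_x(z) := 1_{A_2}(x,zx^{-1}). $$
Substituting $z=gxy$ in \eqref{kdef}, so that $gyx = z[y,x]$, we find that
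\begin{equation}\label{twist}
K(x,y) = \langle u_y, R_{[y,x]} v_x \rangle.
\end{equation}
Moreover,
\begin{equation}\label{base}
u_y(xy) = v_x(yx) = 1 \quad \text{for all } (x,y) \in A_1 \cap A_2.
\end{equation}
We will bound \eqref{twist} from below by the contribution of one cell around the point $xy$. This is a finitary form of the density point argument that Elek and Szegedy \cite{es} use to prove removal lemmas. Only the functions $v_x$ will be regularised.

\subsection{The choice of parameters}

Put $\alpha := \eps/3$, $\eta := \alpha^2/10$ and $L := \lceil \eta^{-4} \rceil$. Starting from $\theta_0 := 1$, define recursively
$$ M_i := M(\theta_i), \qquad \kappa_i := \frac{\eta^5}{4M_i^3}, \qquad d_i := \lceil 3/\kappa_i \rceil, $$
$$ \theta_{i+1} := \min(\theta_i/2,\ \kappa_i\, \beta(d_i,r)). $$
Finally, set
$$ D_0 := \max_{i<L} d_i, \qquad c := \min_{i<L} \frac{\alpha^2\eta}{2M_i}. $$
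These depend only on $\eps$ and $r$.

Suppose that $G$ obeys \eqref{hyp}, and apply Lemma \ref{reg} to the $v_x$. With $i$ the resulting index, write $M := M_i$, $\kappa := \kappa_i$ and $\tau := \eta/M$. Use Lemma \ref{bohr} and Proposition \ref{decouple} with $D=d_i$, followed by property (iii). This gives
\begin{equation}\label{unif}
\E_{x,y} \langle a(y), R_{[y,x]} v_x^\unf \rangle^2 \leq \frac{\theta_{i+1}}{\beta(d_i,r)} + \frac{3}{d_i} \leq 2\kappa
\end{equation}
for every map $a$ from $G$ to the unit ball of $L^2(G)$.

\subsection{The exceptional events}

For $n \in N$ and $z \in G$, let $Q_n(z)$ be the cell containing $z$ in the translated partition $\mathcal Q n$. Choose $x,y \in G$ and $n \in N$ independently according to Haar measure, and set
$$ \gamma := [y,x], \qquad Q := Q_n(xy), \qquad Q' := Q\gamma = Q_{n\gamma}(yx). $$
Since $\gamma \in N$, each of the triples
$$ (y,\ xy,\ n) \qquad \text{and} \qquad (x,\ yx,\ n\gamma) $$
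is Haar distributed on $G \times G \times N$. Thus, conditionally on $y$ and $n$, the set $Q$ is a cell of a fixed partition, chosen with probability equal to its measure. The same is true of $Q'$ conditionally on $x$ and $n\gamma$. This is the purpose of the random translation by $n$.

We discard five events.

\begin{enumerate}
\item \emph{$m(Q)<\tau$.} This has probability at most $M\tau = \eta$.

\item \emph{$u_y(xy)=1$, but $\E_Q u_y < \alpha$.} Given $y$ and $n$, the probability of this is the integral of $u_y$ over those cells on which its mean is less than $\alpha$. This is at most $\alpha$.

\item \emph{$v_x(yx)=1$, but $\E_{Q'} v_x < \alpha$.} Conditioning on $x$ and $n\gamma$, we see in the same way that this has probability at most $\alpha$.

\item \emph{$\E_{Q'} |v_x^\sml| > \eta$.} The left-hand side has expectation $\E_x \|v_x^\sml\|_{L^1}$, which is at most $\eta^2$ by (ii). By Markov's inequality, the event has probability at most $\eta$.

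\item \emph{One of $\langle 1_Q, R_\gamma v_x^\unf \rangle$ and $\langle 1_Q u_y, R_\gamma v_x^\unf \rangle$ exceeds $\eta\tau$ in magnitude.} Fix $n$. For each fixed cell $P$ of $\mathcal Q n$, apply \eqref{unif} with $a(y) = 1_P$ and with $a(y) = 1_P u_y$. Chebyshev's inequality and a union bound over the cells show that the event has probability at most
$$ 2M \cdot \frac{2\kappa}{(\eta\tau)^2} = \frac{4M^3\kappa}{\eta^4} = \eta. $$
\end{enumerate}
Together these events have probability at most $2\alpha+3\eta \leq \eps$.

\subsection{The main term}

Suppose that $(x,y) \in A_1 \cap A_2$ and that none of the five events occurs. By \eqref{base}, we have $\E_Q u_y \geq \alpha$ and $\E_{Q'} v_x \geq \alpha$. The mean of $v_x^\sml$ on $Q'$ is at most $\eta$ in magnitude. So is the mean of $v_x^\unf$, since it equals $\langle 1_Q, R_\gamma v_x^\unf \rangle / m(Q)$ and $m(Q) \geq \tau$. Hence $\E_{Q'} v_x^\str \geq \alpha-2\eta$. By (i), it follows that
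$$ v_x^\str \geq \alpha - 3\eta > 0 \quad \text{almost everywhere on } Q'. $$

We now expand $v_x$ in the average $\E_Q (u_y\, R_\gamma v_x)$. The structured part contributes at least $\alpha(\alpha-3\eta)$. As $0 \leq u_y \leq 1$, the small part contributes at most $\eta$ in magnitude. The uniform part contributes at most $\eta\tau/m(Q) \leq \eta$ in magnitude. Therefore
$$ \E_Q (u_y\, R_\gamma v_x) \geq \alpha^2 - 5\eta = \alpha^2/2. $$
Since $u_y$ and $v_x$ are non-negative, \eqref{twist} gives $K(x,y) \geq \tau\alpha^2/2 \geq c$.

Thus the event that $(x,y) \in A_1 \cap A_2$ and $K(x,y)<c$ is contained in the union of the five exceptional events. It has probability at most $\eps$, and Theorem \ref{point} follows. \qed

\section{The case of $p$-groups, and progressions}\label{last-sec}

\begin{proof}[Proof of Corollary \ref{pgroup}]
Let $D_0$ and $c$ be given by Theorem \ref{main} with $r \equiv 0$. By Jordan's theorem, a finite subgroup of the unitary group in dimension $d$ has an abelian subgroup of index bounded in terms of $d$. That subgroup can be diagonalised, so it is generated by $d$ elements. Hence there is an $R$, depending only on $D_0$, such that every finite unitary group in dimension less than $D_0$ is generated by $R$ elements.

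Suppose that $G$ has an irreducible representation $\sigma$ of dimension $2 \leq d<D_0$. Then $H := \sigma(G)$ is a non-abelian $p$-group. The $p$-group $H$ acts on the non-zero vector space $\operatorname{Hom}([H,H],\F_p)$, and so fixes a non-zero element $\xi$. The commutator form of $\xi$ is non-zero, because commutators generate $[H,H]$. Its rank is at most $\dim H/\Phi(H) \leq R$. Pulling back by $\sigma$, we obtain a non-zero commutator form of $G$ of rank at most $R$, contrary to hypothesis. So \eqref{hyp} holds with $r \equiv 0$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{roth}]
The set $A := \{(x,y) : y^{-1}x \in B\}$ has measure $m(B)$. Put $z := y^{-1}x$ and $h := x^{-1}gx$; these are independent and Haar distributed when $x,y,g$ are. The points $(x,gy)$, $(x,y)$, $(gx,y)$ lie in $A$ exactly when $zh^{-1}$, $z$, $zh$ lie in $B$. Replacing $z$ by $zh$, we obtain
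\begin{equation}\label{ap}
\Lambda_G(A) = \E_{z,h \in G}\, 1_B(z) 1_B(zh) 1_B(zh^2).
\end{equation}
The claim now follows from Theorem \ref{main}.
\end{proof}

The identity \eqref{ap} holds in every group. We use it to show what removing the hypothesis \eqref{hyp} would entail.

\begin{proposition}\label{clique}
Let $n \geq 2$, and suppose that there is a clique code of density $\delta$ on $n$ vertices. Then there are a finite group $G$ of class two and exponent four and a set $A \subset G \times G$ of density $\delta$ such that $\Lambda_G(A) \leq (n+1)2^{-n}$.
\end{proposition}

\begin{proof}
Identify graphs on $\{1,\dots,n\}$ with elements of $\F_2^{\binom n2}$. Let $G$ be the set $\F_2^n \times \F_2^{\binom n2}$ with the product
$$ (v,X)(w,Y) := \big(v+w,\ X+Y+(v_iw_j)_{i<j}\big). $$
Then $(v,X)^2 = (0,K_v)$, where $K_v$ is the clique on the support of $v$. Let $B$ consist of the pairs $(v,X)$ with $X$ in the code, and define $A$ as in the previous proof. If $z$ and $zh^2$ both lie in $B$, where $h=(v,X)$, then two members of the code differ by $K_v$. This forces $v$ to have at most one non-zero coordinate, an event of probability $(n+1)2^{-n}$. Now apply \eqref{ap}.
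\end{proof}

\end{document}
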